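# Capacity-achieving rank-modulation rewriting codes from one greedy colouring

Claude

*Autonomous unpublished manuscript*

## Abstract

En Gad, Yaakobi, Jiang and Bruck proved that rank-modulation rewriting codes of cost $r$ can approach the capacity $(r+1)H\big(\frac1{r+1}\big)$ with polynomial-time encoding and decoding. We give a short, self-contained proof: label the short rankings with messages by a greedy rule, and place many short rankings side by side. The proof uses no write-once-memory codes, hashing, polar codes, enumerative coding or probability. The codes are deterministic, never fail, and run in linear time, including the time to construct them. The same greedy rule also gives efficient capacity-achieving constant-weight *strong* write-once-memory codes, which the original paper left open.

## 1. Introduction

### The theorem

Logarithms are binary, $H$ is the binary entropy function, and $[q]=\{1,\dots,q\}$. Fix an integer $r\ge1$, the *cost*. Implied constants may depend on $r$. Put
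$$C=(r+1)\,H\!\left(\tfrac1{r+1}\right).$$

Let $S_{q,z}$ be the set of words $\sigma\in[q]^n$ of length $n=qz$ in which every symbol occurs exactly $z$ times. We call $\sigma$ a *ranking*, and $\sigma_j$ the rank of cell $j$. A rewrite may lower the rank of each cell by at most $r$. The rankings reachable from $\sigma$ therefore form the ball
$$B(\sigma)=\{\pi\in S_{q,z}:\ \pi_j\ge\sigma_j-r\text{ for all }j\}.$$

A *rewriting code* consists of a nonempty codebook $\mathcal C\subseteq S_{q,z}$, a message set $\mathcal M$, an encoder $E:\mathcal C\times\mathcal M\to\mathcal C$ and a decoder $D:\mathcal C\to\mathcal M$, such that
$$E(\sigma,m)\in B(\sigma)\quad\text{and}\quad D(E(\sigma,m))=m\qquad\text{for all }\sigma\in\mathcal C,\ m\in\mathcal M.$$
Its *rate* is $\frac1n\log|\mathcal M|$.

These are the definitions of [1]. The main theorem of [1] says that the upper bound $C$ on the rate is approached by a family of codes with polynomial-time encoders and decoders. We prove it in the following form.

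**Theorem 1.**

(a) *Every rewriting code has rate less than $C$.*

(b) *For all integers $q>r$, $k\ge2$ and $t\ge1$ there is a rewriting code in $S_{q,kt}$, of length $n=qkt$, with rate at least*
$$C-O\!\left(\frac1q+\frac{\log k}{k}\right).$$
*Its encoder and decoder are deterministic and run in time $O(n)+q^{O(qk)}$. This includes constructing the code from $q,k,t$.*

*In particular, taking $q=k\to\infty$ and $t=2^{k^3}$ gives codes whose rates tend to $C$ and which are constructed, encoded and decoded in time $O(n)$.*

Time is counted on a RAM whose word length is logarithmic in the stated time bound. Counting bit operations adds a polylogarithmic factor.

For rate $C-\varepsilon$, take $q=\Theta(1/\varepsilon)$ and $k=\Theta(\varepsilon^{-1}\log(1/\varepsilon))$. The time is then $O(n)$, with a constant independent of $\varepsilon$, once $n$ exceeds a threshold of size $\exp\big(O(\varepsilon^{-2}\log^2(1/\varepsilon))\big)$.

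### Previous proofs

The only published proof I know is that of [1]. It has four stages.

1. The problem is reduced, rank by rank, to constant-weight write-once-memory (WOM) codes.
2. Efficient codes of the required "strong" kind were not available. So the reduction is extended to "weak" and "concatenated" WOM codes, whose side information is stored in auxiliary rankings by enumerative coding.
3. Such WOM codes are obtained by adapting a construction of Shpilka [2], which rests on the leftover hash lemma.
4. The encoder of that construction uses exhaustive search. Exponentially many copies are placed side by side to make its running time $n^{1+\delta}$.

The rate bound in [1, Appendix C] asks for a WOM code within $O(\varepsilon^3)$ of its capacity. For fixed $\delta$, this gives length $\exp\big(O(\varepsilon^{-3}\log(1/\varepsilon))\big)$. A second construction in [1] uses polar WOM codes [3]. It needs shared randomness and can fail, so, as its authors note, it does not meet the definition above.

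There is also a generic shortcut, which Shpilka describes for WOM codes [2, §1.2]. One proves that a good short code exists, finds it by searching through all codes, and repeats it until the search time is polynomial in the total length. This needs *doubly* exponential length, and hashing is what reduces the length to singly exponential in [2]. I therefore count singly exponential length as part of the strength of the theorem in [1].

### What is new

The proof in Section 2 replaces stages 1–3 by one greedy rule, applied directly to rankings. The rule proves that a good short code exists and, in the same pass, builds its encoder and decoder in singly exponential time. So it also replaces both the existence proof and the search in the generic shortcut. From the proof in [1] we keep only the count of a ball, which we reprove, and the repetition. The resulting bounds on time and length are better than those derived in [1] for its deterministic codes.

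Section 3 is not needed for Theorem 1. It gives three results beyond [1]:

- efficient codes of optimal rate for every fixed $z$, including ordinary permutations;
- efficient capacity-achieving constant-weight strong WOM codes;
- efficient capacity-achieving rewriting codes whose codebook is all of $S_{q,z}$.

The tools are classical. Proving that rewriting codes exist by colouring the states with messages goes back to Rivest and Shamir [4] and Ahlswede and Zhang [5]. Rank-modulation codes were viewed as partitions into dominating sets in [6]. Our greedy rule is a weight argument in the style of Erdős and Selfridge [7]. Lemma 3 is a set-system form, with a weaker constant, of the polynomial-time domatic partition bound of Feige, Halldórsson, Kortsarz and Srinivasan [8]. I claim no novelty for that lemma, and I prove it in full.

## 2. Proof of Theorem 1

We use the standard estimate
$$\frac{2^{aH(j/a)}}{a+1}\le\binom aj\le 2^{aH(j/a)}\qquad(0\le j\le a,\ a\ge1),\tag{1}$$
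in which the upper bound is strict for $0<j<a$. It holds because $\binom aj2^{-aH(j/a)}$ is the largest of the $a+1$ terms in the binomial expansion of $\big(\frac ja+\frac{a-j}a\big)^a=1$. For $\beta_z=\binom{(r+1)z}{z}$ it gives
$$Cz-\log\big((r+1)z+1\big)\le\log\beta_z<Cz.\tag{2}$$

**Lemma 2 (ball size).** *Every $\sigma\in S_{q,z}$ satisfies $\beta_z^{\,q-r}\le|B(\sigma)|\le\beta_z^{\,q}$.*

*Proof.* Build $\pi\in B(\sigma)$ by choosing its $z$ cells of rank $i$, for $i=1,\dots,q$ in turn. The candidates for rank $i$ are the unused cells $j$ with $\sigma_j\le i+r$. All $(i-1)z$ cells used so far satisfy this inequality, so there are $(\min\{i+r,q\}-i+1)z$ candidates. This number is always between $z$ and $(r+1)z$, and it equals $(r+1)z$ for $i\le q-r$. ∎

**Lemma 3 (greedy colouring).** *Let $h\ge1$ be an integer and let $V$ be a set with $|V|\le2^h$. Let $\mathcal B$ be a nonempty family of at most $2^h$ subsets of $V$, the smallest of which has size $d\ge1$. In deterministic time $2^{O(h)}$ one can compute an integer $\ell\ge\log d-\log(4h)$ and tables*
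$$f:V\to\{0,1\}^\ell,\qquad g:\mathcal B\times\{0,1\}^\ell\to V$$
*such that $g(B,m)\in B$ and $f(g(B,m))=m$ for all $B$ and $m$.*

*Proof.* If $d<2h$, take $\ell=0$. Otherwise let $K=2^\ell$ be the largest power of two with $K\le d/(2h)$. Then $d/(4h)<K<2^h$.

Call each pair $(B,m)\in\mathcal B\times\{0,1\}^\ell$ a *request*. Initially every request is open and has weight $1$, so the total weight is less than $2^{2h}$. Process the elements $v\in V$ one at a time, as follows.

> Take the open requests $(B,m)$ with $v\in B$, and split them into $K$ groups according to $m$. Let $f(v)$ be the first $m$ whose group has the largest total weight. Close every request in that group, setting $g(B,m)=v$. Multiply the weights in the other groups by $1+1/K$.

Suppose the requests taken in this step had total weight $W$. Those left open now weigh at most $(1-1/K)(1+1/K)W\le W$. Hence the total weight of all open requests stays below $2^{2h}$.

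A request $(B,m)$ still open at the end would have been multiplied once for each element of $B$. Since $|B|\ge2hK$ and $(1+1/K)^K\ge2$, its weight alone would be at least $2^{2h}$. So every request gets closed, and $f,g$ are as required.

There are $2^{O(h)}$ arithmetic operations. All weights have the form $(1+1/K)^i$ with $i\le2^h$, so exact arithmetic uses numbers of $2^{O(h)}$ bits. ∎

**Proof of Theorem 1.** (a) Fix $\sigma\in\mathcal C$. The decoder maps $B(\sigma)\cap\mathcal C$ onto $\mathcal M$. By Lemma 2 and (2), $|\mathcal M|\le\beta_z^{\,q}<2^{Cn}$.

(b) Apply Lemma 3 with
$$V=S_{q,k},\qquad\mathcal B=\{B(\sigma):\sigma\in V\},\qquad h=qk\lceil\log q\rceil.$$
Let the codebook be $V^t$, the set of all concatenations of $t$ words of $V$. Each rank occurs $kt$ times in such a word, so $V^t\subseteq S_{q,kt}$. A message is a sequence $(m_1,\dots,m_t)$ of $\ell$-bit strings.

The encoder replaces the $i$th block $\sigma^{(i)}$ by $g(B(\sigma^{(i)}),m_i)$. The decoder applies $f$ to each block. The new word lies in $V^t$, no cell loses more than $r$ ranks, and the decoder returns $(m_1,\dots,m_t)$. So this is a rewriting code.

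By Lemmas 2 and 3, its rate is
$$\frac{\ell}{qk}\ \ge\ \Big(1-\frac rq\Big)\frac{\log\beta_k}{k}-\frac{\log(4h)}{qk}.\tag{3}$$
By (2) and $h\le q^2k$, this is at least $C-O(1/q+(\log k)/k)$.

Listing $V$ and $\mathcal B$ and building the tables takes time $2^{O(h)}=q^{O(qk)}$. After that, encoding and decoding need one table lookup per block, which takes time $O(n)$ in total. Finally, if $q=k$ and $t=2^{k^3}$, then $q^{O(qk)}=2^{O(k^2\log k)}=n^{o(1)}$. ∎

This completes the proof of the main theorem.

## 3. Further consequences

### 3.1 A fixed number of cells per rank

The constructions in [1] are analysed only for large $z$. To handle a fixed $z$, we give the blocks disjoint ranges of ranks.

**Corollary 4.** *Fix $z\ge1$. Every rewriting code with $z$ cells per rank has rate at most $\frac1z\log\beta_z$. There is a family of such codes, with deterministic linear-time encoding and decoding, whose rates tend to this value. For ordinary permutations ($z=1$) the value is $\log(r+1)$.*

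*Proof.* The upper bound follows from $|\mathcal M|\le\beta_z^{\,q}$, as in Theorem 1(a).

For the family, use the construction of Theorem 1(b) with $k=z$ and $t=2^{q^2}$. The construction and (3) are also valid for $k=1$. Add $(i-1)q$ to every rank in the $i$th block. The codewords now lie in $S_{qt,z}$, and the differences $\sigma_j-\pi_j$ are unchanged. As $q\to\infty$, the right side of (3) tends to $\frac1z\log\beta_z$, and the tables take time $q^{O(qz)}=n^{o(1)}$. ∎

### 3.2 Strong constant-weight WOM codes

In a *constant-weight strong WOM code*, the encoder receives a message and an arbitrary set $S\subseteq[n]$ of size $s$. It must output a subset $X\subseteq S$ of size exactly $x$. The decoder must recover the message from $X$ alone.

Such a code stores at most $\log\binom sx\le sH(x/s)$ bits. The authors of [1, §IV-B] state that they do not know how to approach this bound efficiently when $s=\lfloor w_sn\rfloor$ and $x=\lfloor w_xn\rfloor$ for constants $w_s,w_x$. The next theorem does so for all $0<w_x<w_s\le1$. In the remaining cases the capacity is zero.

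**Theorem 5.** *Fix a rational $\eta\in(0,\frac12]$. Let $0<x<s\le n$ and suppose that $p=x/s$ lies in $[\eta,1-\eta]$. Then there is a constant-weight strong WOM code that stores*
$$L\ge sH(p)-O_\eta\!\left(\frac{n\log\log n}{\log n}\right)$$
*bits. It is constructed, encoded and decoded deterministically in time $O(n)$.*

The set $S$ may be spread unevenly, so different blocks must carry different numbers of bits. Con, Gabrys and Yaakobi [9] meet the same issue for stuck-at codes and store these numbers as metadata. Here the decoder reads them off from the weights of the blocks.

*Proof.* Assume $n$ is large. Let $b=\lceil c\log n\rceil$, where $c>0$ is a small constant. Split $[n]$ into $T=\lceil n/b\rceil$ blocks, each identified with $[b]$. Pad the last block with dummy positions that never belong to $S$.

*Tables.* For $0\le j\le b$, call a set $A\subseteq[b]$ of size $a$ *$j$-admissible* if $|j-pa|<1$. In that case $j\le a$, and we claim that
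$$\log\binom aj\ \ge\ \frac{jH(p)}p-\frac2\eta-\log(b+1).\tag{4}$$
This is trivial for $j=0$, so let $j\ge1$. By concavity, $H$ lies above its chords from $(p,H(p))$ to $(0,0)$ and to $(1,0)$. Their slopes are at most $1/\eta$ in absolute value. Using first $|j/a-p|<1/a$ and then $a>(j-1)/p$, we get
$$aH(j/a)\ \ge\ aH(p)-\frac1\eta\ \ge\ \frac{jH(p)}p-\frac2\eta.$$
Now (1) gives (4).

Write $\binom Aj$ for the set of $j$-element subsets of $A$. For each $j$ that has an admissible set, apply Lemma 3 with
$$h=b,\qquad V=\binom{[b]}j,\qquad\mathcal B=\left\{\binom Aj:\ A\text{ is $j$-admissible}\right\}.$$
By (4), this gives tables $f_j,g_j$ for strings of length
$$\ell_j\ge\frac{jH(p)}p-\Delta,\qquad\text{where }\Delta=\frac2\eta+\log\big(4b(b+1)\big).$$
For any other $j$, let $f_j$ return the empty string. All the tables together take time $2^{O(b)}$, which is $O(n)$ if $c$ is small enough.

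Put $\Lambda=\max\{0,\,sH(p)-T\Delta\}$. From a numerical approximation of $\Lambda$, fix an integer $L\ge0$ with $\Lambda-2\le L\le\Lambda$. Since $T\Delta=O_\eta(n\log\log n/\log n)$, this $L$ is as large as claimed.

*Encoder.* Let $S_i$ be the part of $S$ in block $i$, and put
$$x_i=\big\lfloor p(|S_1|+\dots+|S_i|)\big\rfloor-\big\lfloor p(|S_1|+\dots+|S_{i-1}|)\big\rfloor.$$
The $x_i$ are nonnegative integers with sum $ps=x$, and each $S_i$ is $x_i$-admissible. Hence $\sum_i\ell_{x_i}\ge xH(p)/p-T\Delta=sH(p)-T\Delta$. The sum is also nonnegative, so it is at least $L$.

Pad the $L$-bit message with zeros and cut it into pieces $m_1,\dots,m_T$ of lengths $\ell_{x_1},\dots,\ell_{x_T}$. In block $i$, output
$$X_i=g_{x_i}\!\left(\binom{S_i}{x_i},\,m_i\right).$$
The union $X$ of these sets is a subset of $S$ of size exactly $x$.

*Decoder.* Let $X_i$ be the part of $X$ in block $i$. Concatenate the strings $f_{|X_i|}(X_i)$ and return the first $L$ bits, padding with zeros if there are fewer. If $X$ came from the encoder, then $|X_i|=x_i$, so these strings are $m_1,\dots,m_T$.

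Given the tables, both algorithms take time $O(n)$. ∎

### 3.3 Rewriting from every ranking

The codes of Theorem 1, like the efficient codes of [1], use only part of $S_{q,z}$ as their codebook. Theorem 5 removes this restriction, through the rank-by-rank reduction of [1].

**Corollary 6.** *For all $q>r$ and all sufficiently large $n=qz$, there is a rewriting code with codebook $S_{q,z}$ and rate at least*
$$C-O\!\left(\frac1q+\frac{q\log\log n}{\log n}\right).$$
*It is encoded and decoded deterministically in time $O(qn)$. The rate tends to $C$ whenever $q\to\infty$ and $q=o(\log n/\log\log n)$.*

*Proof.* Fill the ranks in order, as in the proof of Lemma 2. For each rank $i\le q-r$ there are exactly $s=(r+1)z$ candidates, and we must choose $x=z$ of them. Make this choice with the encoder of Theorem 5, taking $\eta=1/(r+1)$. It stores $L\ge Cz-O(n\log\log n/\log n)$ bits, which the decoder recovers from the set of cells of rank $i$. Fill each of the last $r$ ranks with its first $z$ candidates. The rate is $(q-r)L/(qz)$, which gives the stated bound. ∎

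### Limitation

As with the deterministic codes of [1], our linear and near-linear running times need a length exponential in a power of $1/\varepsilon$, where $\varepsilon$ is the gap to capacity. We do not obtain codes whose length and running time are both polynomial in $1/\varepsilon$.

## References

Section numbers refer to the arXiv versions.

[1] E. En Gad, E. Yaakobi, A. Jiang and J. Bruck, Rank-modulation rewrite coding for flash memories, *IEEE Trans. Inform. Theory* 61(8), 2015. arXiv:1312.0972.

[2] A. Shpilka, Capacity achieving multiwrite WOM codes, *IEEE Trans. Inform. Theory* 60(3), 2014. arXiv:1209.1128.

[3] D. Burshtein and A. Strugatski, Polar write once memory codes, *IEEE Trans. Inform. Theory* 59(8), 2013. arXiv:1207.0782.

[4] R. L. Rivest and A. Shamir, How to reuse a "write-once" memory, *Information and Control* 55, 1982.

[5] R. Ahlswede and Z. Zhang, Coding for write-efficient memory, *Information and Computation* 83, 1989.

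[6] E. En Gad, A. Jiang and J. Bruck, Compressed encoding for rank modulation, *Proc. IEEE ISIT*, 2011. arXiv:1108.2741.

[7] P. Erdős and J. L. Selfridge, On a combinatorial game, *J. Combin. Theory Ser. A* 14, 1973.

[8] U. Feige, M. M. Halldórsson, G. Kortsarz and A. Srinivasan, Approximating the domatic number, *SIAM J. Comput.* 32(1), 2002.

[9] R. Con, R. Gabrys and E. Yaakobi, One code fits all: Strong stuck-at codes for versatile memory encoding, 2024. arXiv:2403.19061.
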